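\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathfrak X}
\newcommand{\Cl}{\mathcal C}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\pos}{pos}

\title{Distance Constraint Satisfaction Problems\\ over Groups and Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify constraint satisfaction problems whose template is first-order definable in a vertex-transitive structure of polynomial growth, such as $\Z^d$ with its $d$ successor relations. The template need not be locally finite. Every such problem is in P or NP-complete. For templates that contain the successor relations we also remove the bound on the growth. Over a class of groups that includes the hyperbolic groups and the finitely generated subgroups of $\mathrm{GL}_n(\mathbb Q)$, each problem is NP-hard or equivalent to the word problem. Unless $\mathrm P=\mathrm{UP}$, the dichotomy does not extend to all groups with word problem in P.
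\end{abstract}

\section{Introduction}

The constraint satisfaction problem $\Csp(\Gamma)$ asks whether a given conjunction of atomic formulas is satisfiable in a fixed structure $\Gamma$ of finite relational signature, the \emph{template}. For finite $\Gamma$ it is in P or NP-complete, by the theorem of Bulatov and Zhuk~\cite{Bulatov,Zhuk}. Infinite templates realise every complexity~\cite{BG}. One therefore fixes a base structure and studies the templates that are \emph{definable} in it, meaning that they have the same domain and first-order definable relations.

Bodirsky, Dalmau, Martin, Mottet and Pinsker~\cite{BDMMP} took the base structure $(\Z;\suc)$. They showed that the CSP of a \emph{locally finite} definable template is a finite-domain CSP, is NP-complete, or is tractable on account of a modular max or min operation. Bodirsky, Martin and Mottet removed local finiteness~\cite{BMM1} and then allowed the order~\cite{BMM2}. Pieper~\cite{Pieper} corrected and simplified their proof, and obtained dichotomies for the triangular lattice graph and for regular trees.

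Here we treat general classes of base structures. For a group $G$ with finite generating set $S$, let $\Cay(G)$ be the structure on $G$ with the relations $\suc_a=\{(x,xa)\mid x\in G\}$ for $a\in S$. As an example, take $G=\Z\times\Z/2$, write $x_i=(h_i,b_i)$, and add to $\Cay(G)$ the relations
\[
h_1=h_2\qquad\text{and}\qquad (h_1=h_2\wedge h_3=h_4)\Rightarrow(h_1=h_3\wedge b_1+b_2+b_3+b_4=0).
\]
This template is not locally finite. Its CSP is solved by propagating the implications and then using Gaussian elimination. On the other hand, adding the relation $y-x\in\{(0,0),(1,0),(0,1)\}$ to $\Cay(\Z^2)$ gives an NP-complete problem, by the results of Section~\ref{sect:pol}.

Our main result is as follows. Graph notions applied to a structure refer to its Gaifman graph.

\begin{Theorem}\label{thm:main}
Let $\X$ be a connected locally finite structure of polynomial growth with a transitive automorphism group. For every template $\Gamma$ definable in $\X$, the problem $\Csp(\Gamma)$ is in P or NP-complete.
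\end{Theorem}

Only $\X$ is required to be locally finite. The theorem contains the dichotomies of~\cite{BDMMP,BMM1} and the one for the triangular lattice, and to our knowledge it is new already for $\Cay(\Z^2)$. It does not cover the order of $\Z$.

For templates that contain the successor relations, polynomial growth can be replaced by a much weaker hypothesis. Call a group \emph{tame} if each of its normal subgroups that is (locally finite)-by-(free abelian) is finitely generated.

\begin{Theorem}\label{thm:groups}
Let $G$ be a finitely generated tame group, and let $\Gamma$ be a template that is definable in $\Cay(G)$ and contains its relations. Then $\Csp(\Gamma)$ is NP-hard or polynomial-time Turing equivalent to the word problem of $G$. If the word problem is in P, then $\Csp(\Gamma)$ is in P or NP-complete.
\end{Theorem}

Hyperbolic groups and finitely generated subgroups of $\mathrm{GL}_n(\mathbb Q)$, among them all polycyclic groups, are tame and have word problem in P. It is natural to hope for a common extension of the two theorems to all groups with word problem in P. This fails under a standard assumption. Recall that UP is the class of NP problems with at most one witness per input.

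\begin{Theorem}\label{thm:no}
If $\mathrm P\neq\mathrm{NP}$, then some locally finite definable expansion of a structure $\Cay(G)$ has a CSP that is in NP, but neither in P nor NP-hard. If $\mathrm P\neq\mathrm{UP}$, then $G$ can be chosen with word problem in P. In that case the same CSP also has a template definable in $\Cay(G')$, for a tame group $G'$ with word problem in P.
\end{Theorem}

Section~\ref{sect:endos} reduces Theorem~\ref{thm:main} to templates in which all relative positions can be expressed. For these, the CSP is NP-hard unless some polymorphism satisfies the Siggers identity locally. Given such a polymorphism, we show that the group of displacements which the relations leave undetermined is compact-by-$\Z^m$, and that the polymorphisms include the maximum operation on $\Z^m$ (Section~\ref{sect:pol}). This controls the relations of infinite degree (Section~\ref{sect:blocks}) and leads to two algorithms, for $m=0$ and for $m\geq1$ (Section~\ref{sect:alg}).

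\section{Preliminaries}

A \emph{primitive positive (pp)} formula is an existentially quantified conjunction of atomic formulas. Adding pp-definable relations does not change the complexity of a CSP. A \emph{polymorphism} of $\Gamma$ is a homomorphism $\Gamma^k\to\Gamma$, and it preserves all pp-definable relations. A \emph{Siggers operation} is one that satisfies
\[ s(x,y,z,x)=s(y,x,y,z). \]
A non-empty subuniverse $B$ \emph{absorbs} an algebra if some term operation takes values in $B$ whenever at most one argument is outside $B$. Absorption is transitive. We use the following known results.

\begin{Theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(i)] \cite{BJK,Siggers,KMM,Bulatov,Zhuk} The CSP of a finite template is in P if it has a Siggers polymorphism, and NP-complete otherwise.
\item[(ii)] \cite{BK,BKN} Let $A$ be a finite idempotent algebra with a Siggers term, and let $R\subseteq A^2$ be invariant. If $A$ has no proper absorbing subuniverse and $R$ is reflexive, symmetric and connected, then $R=A^2$. If the digraph $R$ has no sources or sinks, and has a closed walk with one more forward than backward edge, then it has a loop.
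\item[(iii)] \cite{Bodor} The CSP of an $\omega$-categorical monadically stable template is in P or NP-complete. This applies to templates on $C\times\N$, with $C$ finite, that are invariant under all permutations of $\N$.
\item[(iv)] \cite{Trofimov} A closed transitive group of automorphisms of a connected locally finite graph of polynomial growth has a compact open normal subgroup with finitely generated virtually nilpotent quotient.
\end{enumerate}
\end{Theorem}

The next lemma is a special case of a theorem of Bodirsky~\cite[Theorem 1.5]{FPT}. We derive it from (i).

\begin{Lemma}\label{lem:lists}
Consider instances in which each variable has its own list of values, and where list sizes and arities are bounded by a constant. Suppose that the lists carry idempotent Siggers operations, not part of the input, which together preserve all constraints. Then in polynomial time one can find a solution or determine that there is none.
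\end{Lemma}
\begin{proof}
Suppose first that the operations are known. Only finitely many algebras can occur as lists; let $A$ be their product. Let each variable range over $A$, and read only the relevant factor. This gives an instance over the template of all invariant relations of $A$ of bounded arity. That template contains the singletons, so Theorem~\ref{thm:known}(i) also finds solutions.

To find suitable operations, assume that no constraint repeats a variable, and close the set of constraints under substituting values for variables. By idempotence, the promised operations preserve the resulting set $\mathcal R$. Suppose that we have idempotent Siggers operations on the first $i$ lists which preserve all members of $\mathcal R$ on those variables. Try each idempotent Siggers operation on list $i+1$. The requirements on the tables of new operations for the first $i$ lists then form an instance. Its constraints are members of $\mathcal R$ on the first $i$ lists, equalities within one table, and singletons. The old operations preserve these, so we can solve the instance. By the promise, some attempt succeeds.
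\end{proof}

A \emph{space} $(X,G)$ consists of an infinite connected locally finite graph $X$ and a transitive group $G\leq\Aut(X)$ that is closed under pointwise convergence. Fix a vertex $o$. A subset of $G$ is relatively compact if and only if it moves $o$ a bounded distance.

Following~\cite{BMM1}, we work in the disjoint union $X^*=X\times\N$ of \emph{copies} of $X$, on which $G^*=G\wr\mathrm{Sym}(\N)$ acts. We identify $X$ with $X\times\{0\}$. To \emph{move} some entries of a tuple is to apply one element of $G^*$ to them. A $G^*$-invariant relation is \emph{local}, of radius $r$, if membership is unchanged when entries that lie in one copy, at distance more than $r$ from all other entries, are moved to an unused copy. A structure on $X^*$ is local if its relations are.

Local relations are closed under Boolean operations. They are also closed under projection, which at most doubles the radius: the witness is moved together with the entries close to it. So if $\X$ is infinite, connected, locally finite and transitive, then the formulas defining $\Gamma$ in $\X$ define a local structure $\Gamma^*$ on the disjoint union of copies of $\X$. A witness in another copy can be replaced by a distant point of $X$. By the Tarski--Vaught test, $\Gamma$ is therefore an elementary substructure of $\Gamma^*$, and has the same CSP.

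A relation is \emph{bounded} if each of its tuples lies in one copy. A bounded local relation has tuples of bounded diameter, so it consists of finitely many orbits. An \emph{orbit relation} is the $G^*$-orbit of a tuple from $X$.

\begin{Lemma}\label{lem:compact}
Let $A$ be countable.
\begin{enumerate}
\item[(i)] Every sequence of maps $A\to X^*$ has a subsequence $(h_n)$ with a \emph{limit} $h$: for all tuples $\bar a$ and local relations $R$, we have $h(\bar a)\in R$ if and only if $h_n(\bar a)\in R$ for almost all $n$.
\item[(ii)] A countable set of conditions of the forms $h(\bar a)\in R$, with $R$ local, and $h(a)=x$, with $x\in X$, is satisfiable if all its finite subsets are.
\item[(iii)] If the images of a tuple under the endomorphisms of a local template form a bounded relation, then this relation is pp-definable.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i), pass to a subsequence on which each distance $d(h_n(a),h_n(b))$ is bounded or tends to infinity. Boundedness is an equivalence relation on $A$. Move each class to its own copy so that a fixed representative lies at $o$, and take a pointwise convergent subsequence. For (ii), take such a limit, leaving the class of the prescribed points in place.

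For (iii), finite substructures containing the tuple give a decreasing sequence of pp-definable relations. By (ii) one of them is bounded, so the sequence stabilises. By (ii) again, it stabilises at the given relation.
\end{proof}

\section{Endomorphisms}\label{sect:endos}

This section provides the following reduction.

\begin{Theorem}\label{thm:endos}
Let $\Gamma$ be as in Theorem~\ref{thm:main}. There is a template $\Delta$ with $\Csp(\Delta)=\Csp(\Gamma)$ for which one of the following holds.
\begin{itemize}
\item $\Delta$ is finite.
\item $\Delta$ has domain $C\times\N$ with $C$ finite, and is invariant under the permutations of $\N$.
\item $\Delta$ is local over a space of polynomial growth, and the CSP of each expansion of $\Delta$ by finitely many orbit relations reduces to $\Csp(\Delta)$ in polynomial time.
\end{itemize}
\end{Theorem}

We may assume that $\X$ is infinite. Let $X$ be its Gaifman graph, $G=\Aut(\X)$ and $M=\Gamma^*$. If an endomorphism of $M$ has finite range on some copy, then that range gives the first case. We assume from now on that this does not happen.

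Write $a\sim b$ if every endomorphism of $M$ maps $a$ and $b$ into a common copy. This equivalence relation is preserved by endomorphisms. A tuple $\bar a$ is \emph{tight} if it lies in one $\sim$-class and for every endomorphism $e$ there is an endomorphism $e'$ with $e'e(\bar a)=\bar a$. Images and subtuples of tight tuples are tight. By Lemma~\ref{lem:compact}(iii), the images of a tuple from one class form finitely many orbits, so one of them is tight. A set is \emph{good} if all tuples from it that lie in one copy are tight.

The separation argument in the next proof is Pieper's~\cite[Section 3]{Pieper}.

\begin{Lemma}\label{lem:good}
$M$ has an endomorphism with good image.
\end{Lemma}
\begin{proof}
Call a finite set \emph{independent} if no endomorphism maps two of its points into one class. We claim that every independent set can be mapped into distinct copies.

Let $A$ be a smallest counterexample. Then $|A|\geq3$, and all images of $A$ are smallest counterexamples. After mapping all but one of its points into distinct copies, we may assume that some $a\in A$ is alone in its copy. By Lemma~\ref{lem:compact} there is an $\ell$ such that every endomorphism brings two points of $A$ within distance $\ell$. Let $e$ map $A\setminus\{a\}$ into distinct copies. Automorphisms fixing $A\setminus\{a\}$ take $a$ to every point of its copy. So $e$ maps this whole copy to within distance $\ell$ of $e(A\setminus\{a\})$, contrary to our assumption.

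Given any finite set, map it so that it meets as few classes as possible, and then make its part in each class tight. Representatives of the parts are independent, so the claim gives a good image of the set. Now exhaust $M$ by finite sets and take a limit.
\end{proof}

Let $Y\subseteq X$ be the class of $o$.

\begin{Lemma}\label{lem:uniform}
There are an endomorphism $e$ with good image, a map $\varphi\colon Y\to Y$ with $\varphi^2=\varphi$, and an injection $j\colon\N\to\N$ such that $e(y,i)=(\varphi(y),j(i))$ for all $y\in Y$ and $i\in\N$.
\end{Lemma}
\begin{proof}
Take $e$ from Lemma~\ref{lem:good}. It has infinite range on each copy. After precomposing with an automorphism, we may thus assume that $d(e(o,i),e(o,i'))\geq i$ for all $i'<i$. Up to an element of $G^*$, the restriction of $e$ to $Y\times\{i\}$ is a map $\varphi_i\colon Y\to Y$ fixing $o$. Each $y$ has only finitely many possible images $\varphi_i(y)$. Keeping a subsequence of the copies, we may assume that the $\varphi_i$ converge to some $\varphi$.

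Up to an automorphism, a limit of the endomorphisms $(x,i)\mapsto e(x,i+n)$ has the required form, except that $\varphi$ need not be idempotent. All forward orbits of $\varphi$ are finite, so $\varphi^{n!}$ converges to an idempotent map. Take a limit of the corresponding powers of the endomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endos}]
Let $C=\varphi(Y)$, and let $\Delta$ be induced by $M$ on $C\times\N$. The map $\varphi\times\mathrm{id}$ is a homomorphism from the structure induced on $Y\times\N$ to $\Delta$. As $e$ has good image, an automorphism that is trivial on the copies $j(i)$ carries this image into $Y\times\N$. Composing gives a homomorphism $\psi\colon M\to\Delta$ with $\psi(c,i)=(c,j(i))$ for $c\in C$. Hence $\Csp(\Delta)=\Csp(\Gamma)$. If $C$ is finite we are in the second case, so let $C$ be infinite.

\emph{A graph on $C$.} The stabiliser of $Y$ in $G$ is transitive on $Y$. By Theorem~\ref{thm:known}(iv) it is generated by a relatively compact set, since subgroups of finitely generated virtually nilpotent groups are finitely generated. So $Y$ is connected by steps of length at most some $\ell$, which we take larger than the radii of the relations of $M$. Join two points of $C$ if they are the image, under an endomorphism of $M$, of a $\sim$-equivalent pair at distance at most $\ell$. This graph is connected, as we see by applying $\varphi$ to paths in $Y$. Its edges have bounded length in $X$, so it has polynomial growth.

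\emph{A group on $C$.} Composition with $\psi$ shows that an endomorphism of $\Delta$ acts on each copy as some endomorphism of $M$ does. It therefore maps each copy into a copy and preserves the graph. By tightness it is injective on each copy.

Let $H$ be the monoid of maps $C\to C$ which give an endomorphism of $\Delta$ when applied in one copy only. It is closed. It is transitive, because it contains the restriction of $\varphi g$ for every $g\in G$ stabilising $Y$. Hence all balls of a given radius in $C$ have the same size, and the elements of $H$ are graph automorphisms. The stabiliser of a point in $H$ is a closed submonoid of a compact group, and thus a group. By transitivity $H$ is a group. So $(C,H)$ is a space, and $\Delta$ is local over it.

\emph{Orbit relations.} Let $f$ be an endomorphism of $\Delta$ that fixes copy $0$ pointwise. We claim that $f$ acts on copy $1$ by an element of $H$. Take a tuple in a relation of $\Delta$, and let $t$ be its part in copy $1$. Move its other parts into copy $0$, far from each other and from $f(t)$. Apply $f$, and separate the parts again. Each step preserves the relation, which proves the claim.

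Let $O$ be the $H^*$-orbit of a tuple $\bar a$ in copy $1$. By the claim and Lemma~\ref{lem:compact}(ii), there are a tuple $\bar b$ in copy $0$ and a pp-formula $\theta$ such that, in $\Delta$, $\theta(\bar a,\bar b)$ holds and $\theta(\bar x,\bar b)$ implies $\bar x\in O$. By invariance, $\theta(\bar x,\bar b)$ holds for every $\bar x\in O$ outside copy $0$. One tuple $\bar b$ serves for finitely many orbits. Let $\chi$ pp-define the set of images of $\bar b$ under endomorphisms of $M$.

In an instance, replace each constraint $O(\bar x)$ by $\theta(\bar x,\bar y)$, with one common tuple $\bar y$ of new variables, and add $\chi(\bar y)$. A solution of the old instance can be moved off copy $0$, and then extends to the new instance in $M$. Conversely, since $\bar b$ is tight, a solution of the new instance can be mapped to one with $\bar y=\bar b$. Applying $\psi$ and permuting the copies gives a solution of the old instance.
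\end{proof}

\section{Polymorphisms}\label{sect:pol}

\paragraph{Convention.} In Sections~\ref{sect:pol}--\ref{sect:alg}, $(X,G)$ is a space, $G$ has a compact open normal subgroup $W$ with $G/W$ tame, and $\Delta$ is a local template. Let $\Delta^+$ be its expansion by all orbit relations. Polymorphisms and pp-definitions refer to $\Delta^+$.

\medskip
Write $a\approx b$ if $(a,b)$ lies in a reflexive bounded pp-definable relation. Such relations are closed under converse and composition. So $\approx$ is an equivalence relation, and every finite subset of a class lies in a finite set that is pp-definable with one constant. By transitivity of $G$, any two successors of a point under a bounded pp-definable relation are $\approx$-equivalent. Put
\[ N=\{g\in G\mid go\approx o\}. \]
If $g\in N$, then $gx\approx x$ for all $x\in X$: compose on both sides with the orbit of $(o,x)$. Thus $N$ is an open normal subgroup containing all vertex stabilisers, and its orbits are the $\approx$-classes of $X$.

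Let $\Cl$ be the clone of polymorphisms $f$ with $f(x,\dots,x)=x$ for all $x\in X$. A \emph{local Siggers polymorphism} is an $s\in\Cl$ that satisfies the Siggers identity on each $\approx$-class of $X$.

\begin{Lemma}\label{lem:hard}
If there is no local Siggers polymorphism, then some expansion of $\Delta$ by finitely many orbit relations has an NP-hard CSP.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:compact}(ii), finitely many of the conditions on $s$ are already unsatisfiable. Let $p_1,\dots,p_n\in X^4$ be the quadruples that occur in the chosen idempotence and Siggers conditions. Choose finite sets $F_i$, pp-definable with constants from $X$, such that $F_i$ contains the entries of $p_i$ and is a singleton if $p_i$ is constant. Let $S$ be the set of tuples $(h(p_1),\dots,h(p_n))\in F_1\times\dots\times F_n$, where $h$ satisfies the chosen polymorphism conditions. The four projections give elements $u^1,\dots,u^4\in S$.

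Equip $S$ with the binary relations $\{(u,v)\mid u_i=v_j\}$. The CSP of this finite structure reduces to that of a finite reduct of $\Delta^+$, because $S$ is pp-definable with constants whose orbit is a relation of $\Delta^+$. Suppose that $S$ has a Siggers polymorphism $t$. If $p_i=(x,y,z,x)$ and $p_j=(y,x,y,z)$, then
\[
t(u^1,u^2,u^3,u^4)_i=t(u^1,u^2,u^3,u^1)_i=t(u^2,u^1,u^2,u^3)_i=t(u^1,u^2,u^3,u^4)_j .
\]
So $t(u^1,\dots,u^4)$ satisfies all chosen conditions, a contradiction. Theorem~\ref{thm:known}(i) now gives hardness.
\end{proof}

\emph{Until the end of Section~\ref{sect:alg} we assume that a local Siggers polymorphism $s$ exists.}

A \emph{frame} is the restriction to $X$ of an element of $G^*$. As $G$ is closed, the frames are exactly the maps $X\to X^*$ that preserve all orbit relations. Hence polymorphisms act pointwise on frames, and
\begin{equation}\label{eq:equi}
f(c_1g,\dots,c_kg)=f(c_1,\dots,c_k)\,g\qquad(g\in G).
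\end{equation}
Elements of $G$ are frames, and $\Cl$ preserves $N$. For a polymorphism $f$ and frames $c=(c_1,\dots,c_k)$, extend the $c_i$ and $f(c)$ to elements of $G^*$, and define $f^c\in\Cl$ by
\begin{equation}\label{eq:der}
f(c_1y_1,\dots,c_ky_k)=f(c)\,f^c(y_1,\dots,y_k).
\end{equation}

Call a subset of $N$ \emph{stable} if $\Cl$ preserves it. If $K$ is stable, then by~\eqref{eq:der} the relation $R_K=\{(c,ck)\mid c\text{ a frame},\ k\in K\}$ is preserved by all polymorphisms. It follows that stable sets are closed under products, inverses, translation by $N$ on either side, and conjugation by $G$. They are also closed under intersections and directed unions. Below, $\|\cdot\|$ is the maximum norm.

\begin{Theorem}\label{thm:structure}
There are $m\geq0$ and a surjective homomorphism $\pi\colon N\to\Z^m$ with these properties.
\begin{enumerate}
\item[(a)] The kernel $T$ is compact, open, stable and normal in $G$. There is a constant $\kappa$ with $\|\pi(g^{-1}ng)\|\leq\kappa\|\pi(n)\|$ for all $g\in G$ and $n\in N$.
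\item[(b)] Each $f\in\Cl$ induces an operation on $\Z^m$ that acts on every coordinate separately and monotonically.
\item[(c)] For every $B$, some binary $F\in\Cl$ induces the coordinatewise maximum on all pairs $u,v$ with $\|u-v\|\leq B$.
\item[(d)] If $K$ is stable, then $\pi(K)$ contains the box spanned by any two of its points.
\end{enumerate}
\end{Theorem}

We first pass to a discrete group. The pointwise stabiliser of a large finite set is a stable subgroup of $W$. Its normal closure $W_0$ in $G$ is compact, open and stable. So $\Cl$ acts on the countable group $\bar N=N/W_0$, and the closure properties above hold there as well. Every finite subset of $\bar N$ lies in a finite stable set, namely the image of $\{g\mid(o,go)\in\tau\}$ for a suitable reflexive bounded pp-definable $\tau$.

In the next two lemmas, $K\subseteq\bar N$ is finite, stable and symmetric, and contains $1$. Let $H$ be the subgroup that it generates, and $|\cdot|$ the word length with respect to $K$.

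\begin{Lemma}\label{lem:diam}
Let $J\subseteq H$ be a stable set of $q$ elements with $1\in J$. Then $J\subseteq K^{2q^2}$.
\end{Lemma}
\begin{proof}
Choose a ball $A=K^n$ containing $J$. It is a finite idempotent algebra with a Siggers term, and $R_K$ is connected on it. Let $B$ be a minimal absorbing subuniverse, absorbing by means of a $k$-ary operation $t$. Then $R_K$ is connected on $B$: to join $b$ to $b'$, move the arguments of $t(b,\dots,b)$ one at a time along a path in $A$. By Theorem~\ref{thm:known}(ii), $B^2\subseteq R_K$.

Fix $w\in J$. For $c\in H^k$ and $i\leq k$ put
\[
\delta_i(c)=t(c_1,\dots,c_{i-1},1,c_{i+1},\dots,c_k)^{-1}\;t(c_1,\dots,c_{i-1},w,c_{i+1},\dots,c_k).
\]
Since $R_J$ is reflexive and invariant, $\delta_i(c)\in J$. So $|\delta_i(c)|$ takes at most $q$ values. It is at most $1$ for $c\in B^k$, and it changes by at most $2$ when an entry of $c$ is multiplied on the right by an element of $K$. Therefore $|\delta_i(c)|\leq2q$ for all $c$.

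The elements $t(w,\dots,w,1,\dots,1)$ thus form a walk from $1$ to $w$ inside $J$, with steps of length at most $2q$. Deleting repetitions gives $|w|\leq2q^2$.
\end{proof}

Apply the lemma to the conjugates of $K$ in $H$. It shows that each generator has finitely many conjugates, so the centre of $H$ has finite index. By Schur's theorem the commutator subgroup is finite. Hence there is a surjection $\pi\colon H\to\Z^m$ whose kernel is finite and consists of the torsion elements.

The next proof uses limits of translated balls, as in the study of horofunctions; compare Walsh~\cite{Walsh}.

\begin{Lemma}\label{lem:max}
For a suitable basis of $\Z^m$, statements (b)--(d) of Theorem~\ref{thm:structure} hold for $\pi\colon H\to\Z^m$.
\end{Lemma}
\begin{proof}
Assume $m\geq1$, and let $P$ be the convex hull of $\pi(K)$. Rounding down the coefficients of a convex combination shows that $\pi^{-1}(nP)\subseteq K^{n+n_0}$ for some $n_0$ and all $n$.

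\emph{Monotonicity.} Fix a facet of $P$. Its primitive outer normal defines a surjection $\ell\colon H\to\Z$. Let $y$ be a product of the $q$ elements of $K$ that lie over the facet. Then $\pi(y)/q$ is in the relative interior of the facet. So the increasing union
\[ U=\bigcup_j K^{qj+n_0}y^{-j} \]
is stable and contains $\{x\mid\ell(x)\leq0\}$, and $\ell$ is bounded above on $U$. The intersection of the sets $Ug$ with $\ell(g)\geq0$ has the form $\{x\mid\ell(x)\leq b\}$. After a translation, $\{x\mid\ell(x)\leq0\}$ is stable. Therefore every $f\in\Cl$ induces through $\ell$ a monotone operation on $\Z$. By~\eqref{eq:equi} this operation commutes with translations, so it is $1$-Lipschitz.

\emph{Maximum.} Consider the operation induced by $s$. Its increments in the second argument are $0$ or $1$. Suppose that they are constant along every line in this direction. By the Lipschitz property they are then constant everywhere.

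If the constant is $1$, then $s(1,0,1,0)=s(0,1,0,0)=1$, so $s(1,1,1,0)=2$. If it is $0$, then the second argument is irrelevant, and
\[ s(1,0,0,1)=s(0,1,0,0)=0,\qquad s(0,1,0,1)=s(1,0,1,1)=1. \]
Both cases contradict monotonicity.

So two consecutive increments differ somewhere. After replacing $\ell$ by $-\ell$ if necessary, there is a $c\in H^4$ such that $b(x,y)=s^c(x,y,x,x)$ satisfies $b(0,-1)=0$ and $b(0,1)=1$ on $\Z$. This depends only on $\ell(c)$. Then $y<b(x,y)\leq x$ for $y<x$, and $x<b(x,y)\leq y$ for $y>x$. Define, with $B$-fold nesting,
\[
b'(x,y)=b(x,b(x,\dots b(x,y)\dots)),\qquad F(x,y)=b'(\dots b'(b'(x,y),y)\dots,y).
\]
For $|x-y|\leq B$ we have $b'(x,y)=x$ if $y\leq x$, and $x<b'(x,y)\leq y$ otherwise. Hence $F(x,y)=\max(x,y)$. By~\eqref{eq:der} we also obtain, on any given finite set, the operations
\begin{equation}\label{eq:shift}
\max(x,y-j)\qquad\text{and}\qquad\max(x-j,y)\qquad(j\geq0).
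\end{equation}
Consequently $\ell$ maps stable sets onto intervals.

\emph{The basis.} Choose $m$ linearly independent facet normals $\ell_1,\dots,\ell_m$, with signs as above. The subgroup $\bigcap_{j\neq i}\ker\ell_j$ is stable. Its image under $\ell_i$ is a non-zero subgroup and an interval, so it is $\Z$. Thus we may take $\pi=(\ell_1,\dots,\ell_m)$, which gives (b). Now one $c$ serves all coordinates, which gives (c). The operations~\eqref{eq:shift} can be chosen independently in each coordinate, which gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Write $\bar N$ as the union of a chain $H_1\leq H_2\leq\cdots$ of groups as above. By (d), the image of $H_i$ in the free abelian quotient of $H_{i+1}$ is spanned by basis vectors, so it is a direct summand. Hence $\bar N$ is (locally finite)-by-(free abelian). Since $G/W$ is tame and $W/W_0$ is finite, $\bar N$ is finitely generated. So $\bar N=H$ for a suitable $K$.

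Lemma~\ref{lem:max} gives (b)--(d), and (b) makes $T$ stable. The group $T$ is the preimage of the finite torsion subgroup of $\bar N$, so it is compact, open and normal in $G$. Lemma~\ref{lem:diam}, applied to the $G$-conjugates of $K$, gives $\kappa$.
\end{proof}

Vertex stabilisers are compact subgroups of $N$, so they lie in $T$. Given $a\in X$, we can therefore define the \emph{height} of a point $na$ in its class to be $\pi(n)$. Since $f(n_1a,\dots,n_ka)=f(n_1,\dots,n_k)a$ for $f\in\Cl$, statements (b)--(d) apply to heights. By (a), the distance $d(a,na)$ is bounded in terms of $\|\pi(n)\|$ alone.

\section{Relations of Infinite Degree}\label{sect:blocks}

Let $R$ be a non-empty pp-definable relation. Two coordinates belong to the same \emph{block} if every tuple of $R$ has these two entries in a common copy. A tuple is \emph{generic} if its blocks lie in distinct copies.

\begin{Theorem}\label{thm:blocks}
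A tuple of $R$ stays in $R$ when its blocks are moved to distinct copies. If $m\geq1$, then it stays in $R$ under arbitrary independent moves of its blocks.
\end{Theorem}

\begin{Lemma}\label{lem:generic}
$R$ contains a generic tuple.
\end{Lemma}
\begin{proof}
Suppose not. Project $R$ to a minimal set of block representatives that cannot all be placed in distinct copies. The result is a relation $Q$ of arity $k\geq3$ and some radius $r$. Call $\{i,j\}$ an \emph{edge} if it is the only pair sharing a copy in some tuple of $Q$. By locality, these two entries have distance at most $r$. By minimality, every coordinate lies in an edge.

Choose points $c_i,c_i'\in X$ that are pairwise far apart. If two edges meet, say $\{1,2\}$ and $\{1,3\}$, put
\[ Z=\{y\mid Q(y,c_2,\dots,c_k)\}. \]
By locality, every point of $Z$ is within $r$ of a constant, and $Z$ has points near both $c_2$ and $c_3$.

Otherwise the edges form a perfect matching, which contains, say, $\{1,3\}$ and $\{2,4\}$. Put
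\[ Z=\{y\mid\exists z\,(Q(y,z,c_3,\dots,c_k)\wedge Q(y,z,c'_3,\dots,c'_k))\}. \]
Again every $y\in Z$ is within $r$ of a constant. Indeed, $z$ has distance more than $r$ from one of the two tuples of constants; if $y$ did too, then $\{1,2\}$ would be an edge. Taking $z$ near $c_4'$ gives a point of $Z$ near $c_3$, and symmetrically there is one near $c_3'$.

In both cases $Z$ is preserved by $\Cl$, has bounded size, and can be given arbitrarily large diameter. Quantifying the constants over their orbit shows that $Z$ lies in one $\approx$-class. By Theorem~\ref{thm:structure}(d), its heights differ by less than $|Z|$. This bounds its diameter, a contradiction.
\end{proof}

Apply the lemma to the solution set of any finitely many conditions for a binary polymorphism. This set contains both projections. Lemma~\ref{lem:compact}(ii) then gives a binary polymorphism $p$ such that $p(a,b)$ and $p(a',b')$ lie in different copies whenever $a,a'$ do or $b,b'$ do.

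\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Write the given tuple as $(\xi_1o,\dots,\xi_ko)$, with frames $\xi_i$. Start with the set of all tuples $\eta$ of frames with $(\eta_1o,\dots,\eta_ko)\in R$. Impose, one at a time, the equations $\eta_j=\eta_i\xi_i^{-1}\xi_j$ for $i,j$ in a common block. Each set obtained contains $\xi$, and is preserved by all polymorphisms because of~\eqref{eq:equi}. For the first statement, it suffices to show that each of them contains a generic tuple. The initial set does, by Lemma~\ref{lem:generic}.

Let $S$ be one of these sets with a generic tuple, and let $\eta_j=\eta_iw$ be the next equation. Put
\[ \delta(\eta)=(\eta_iw)^{-1}\eta_j,\qquad K=\{\delta(\eta)\mid\eta\in S\text{ generic}\}. \]
We must show that $1\in K$. Since $\delta(\xi)=1$ and the projection of $R$ to $(i,j)$ is bounded, $K\subseteq N$.

By locality, $K$ is also the set of values of $\eta_j$ on the tuples of $S$ in which $\eta_iw=1$ and one frame of each other block is prescribed, with the blocks far apart in $X$. The operations of $\Cl$ fix the prescribed frames. Hence $K$ is stable and compact.

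Next we show that $K\subseteq KK$. Let $\eta\in S$ be generic, and put $\alpha=\eta_iw$ and $\beta=\eta_j$. Let $\xi^\alpha,\xi^\beta\in S$ be $G^*$-translates of $\xi$ whose $j$th entries are $\alpha$ and $\beta$. The tuples $p(\eta,\xi^\alpha)$ and $p(\xi^\beta,\eta)$ are generic, and their $\delta$-values are
\[ p(\alpha,\alpha)^{-1}p(\beta,\alpha)\qquad\text{and}\qquad p(\beta,\alpha)^{-1}p(\beta,\beta). \]
By~\eqref{eq:equi}, the product of these is $\alpha^{-1}\beta=\delta(\eta)$. If $\delta(\eta)\in T$, then both factors lie in $T$, because $p$ preserves $R_T$.

The finite set $\pi(K)$ is a box, and it is contained in $\pi(K)+\pi(K)$. It therefore contains $0$. So $K'=K\cap T$ is non-empty and stable, and $K'\subseteq K'K'$. Let $U$ be the pointwise stabiliser of a non-empty finite $T$-invariant subset of $X$. Then $T/U$ is a finite algebra with a Siggers term, and $R_{K'}$ induces on it an invariant digraph without sources or sinks. Some edge of this digraph has the same ends as a directed walk of length two. By Theorem~\ref{thm:known}(ii) there is a loop, so $K'$ meets $U$. These groups $U$ form a neighbourhood basis at $1$, and $K'$ is compact. Hence $1\in K$.

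Now let $m\geq1$. By the first statement it suffices to merge copies one at a time. So let $(t_1,t_2)\in R$, where $t_1$ consists of all entries in one copy, and let $t_1'$ be a translate of $t_1$. By locality we may assume that $(t_1',t_2)$ lies in $X$. The set $J=\{n\in N\mid(nt_1',t_2)\in R\}$ is stable, and contains all $n$ for which $\|\pi(n)\|$ is large. The same holds for $\bigcap_{u\in T}Ju$, which is a union of cosets of $T$. By Theorem~\ref{thm:structure}(d) this intersection is all of $N$. In particular $(t_1',t_2)\in R$.
\end{proof}

\section{Tractability}\label{sect:alg}

\begin{Theorem}\label{thm:alg}
Suppose that a subgroup $\Lambda\leq G$ acts freely on $X$ with finitely many orbits, and that there is a local Siggers polymorphism. Then $\Csp(\Delta)$ can be solved in polynomial time with an oracle for the word problem of $\Lambda$.
\end{Theorem}

The group $\Lambda$ is finitely generated. We name a vertex by a word in its generators and an orbit representative. With the oracle we can test equality, list neighbours, and decide the relations of $\Delta$ from a finite table. Let $r$ bound the radii of these relations. Since $T$ is open and normal, $\Lambda T$ has finite index in $G$.

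\begin{proof}[Proof for $m=0$]
Here the $\approx$-classes are finite. Put $[go]=gN\in G/N$, and $\pos(a,b)=[a]^{-1}[b]$ for $a,b$ in a common copy. Each relation $\pos(a,b)=q$ is pp-definable, and $\pos$ is constant on every bounded pp-definable binary relation. We can compute in $G/N$, since $\Lambda$ maps to a subgroup of finite index with finite kernel.

The algorithm maintains a forest on the variables, initially without edges. An edge $(u,v)$ with label $q$ records that $\pos(h(u),h(v))=q$ in every solution $h$. For a constraint $R(v_1,\dots,v_k)$, let $R'$ consist of the tuples of $R$ that have the recorded positions within each tree. This relation is pp-definable, and every solution satisfies it.

If $R'$ is empty, reject. Otherwise find a generic tuple of $R'$. If two of its entries belong to different trees and have distance at most $r$, then they lie in one block. In that case join their variables by an edge labelled with their position. Repeat until no constraint yields a new edge.

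To carry this out, note that each block of a generic tuple is connected by the links ``same tree'' and ``distance at most $r$''. Otherwise locality would split the block. Up to $G^*$, this leaves boundedly many candidates. A candidate in $R'$ that occupies the most copies is generic. Labels have bounded length, so all words have linear length.

On termination, two coordinates of any $R'$ lie in one block exactly when their variables lie in one tree. By Theorem~\ref{thm:blocks}, a solution remains a solution when the trees are moved to distinct copies. Assign a copy to each tree, and choose $q_v\in G/N$ consistently with the labels. We may then restrict each variable $v$ to the list $\{a\mid[a]=q_v\}$ in the copy of its tree. By locality, the resulting instance is isomorphic to one in which the trees lie far apart in $X$. There $s$ restricts to idempotent Siggers operations on the lists, so Lemma~\ref{lem:lists} applies.
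\end{proof}

The second algorithm searches for compatible self-maps of the domains, an idea of Mar\'oti~\cite{Maroti}.

\begin{proof}[Proof for $m\geq1$]
Join two variables if they occur in a common block of a constraint. By Theorem~\ref{thm:blocks}, the components of this graph can be moved independently. So we may require one variable of each component to take the value $o$.

Each edge of a spanning forest carries a bounded relation from a fixed finite set. Choose points $a_v\in X$ that satisfy these relations and equal $o$ at the roots. By Theorem~\ref{thm:structure}(a), the height of a solution relative to these points changes by a bounded amount along each edge. So for some $B$ linear in the number of variables, every solution takes $v$ into
\[ D_v=\{na_v\mid n\in N,\ \|\pi(n)\|\leq B\}. \]
These sets have polynomial size and are preserved by $\Cl$.

They can also be listed together with their heights. Fix $z_1,\dots,z_m\in\Lambda\cap N$ such that $\pi(z_i)$ is $k_0$ times the $i$th unit vector, for some $k_0\geq1$. Then $D_v$ is covered by translates of $\{na_v\mid\pi(n)\in[0,k_0)^m\}$ under words of linear length in the $z_i$. Write $a_v=\lambda x$ with $\lambda\in\Lambda$ and $x$ an orbit representative. Up to translation by $\lambda$, this small set and its heights depend only on $x$ and on the matrix by which $\lambda$ acts on $\Z^m$. By (a) there are only finitely many such matrices.

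Let $\mathcal M$ be the set of families $p=(p_v\colon D_v\to D_v)$ that map every tuple satisfying a constraint to a tuple satisfying it. This is the solution set of an instance of polynomial size, with variables $(v,a)$ for $a\in D_v$. It is preserved by $\Cl$ and contains the identity.

Start with the identity. Repeatedly look for a member of $\mathcal M$ in which every coordinate of every height has grown by $0$ or $1$, and at least one has grown. Once we specify a coordinate that must grow, the lists have bounded size, and they are preserved by $s$ because of (b). So Lemma~\ref{lem:lists} performs the search. The process stops after polynomially many steps, at some $p\in\mathcal M$.

The heights of $p$ dominate those of every $q\in\mathcal M$. Otherwise, let $j\geq1$ be the largest excess of $q$ over $p$ in any coordinate. By (c) and~\eqref{eq:der}, some operation of $\Cl$ acts on the relevant heights as $\max(x,y-(j-1))$ in every coordinate. Applying it to $p$ and $q$ would give a further step.

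Suppose that the instance has a solution in the sets $D_v$. By (c) it has one, $h$, whose heights dominate those of all others. The constant maps with values $h(v)$ form a member of $\mathcal M$, so every $p_v(a)$ is at least as high as $h(v)$. Moreover $v\mapsto p_v(h(v))$ is a solution, so $p_v(h(v))$ has the same height as $h(v)$. Hence the height of $h(v)$ is the coordinatewise minimum of the heights in $p_v(D_v)$.

The algorithm computes these minima and restricts each variable to the points of that height. It then decides the remaining instance by Lemma~\ref{lem:lists}.
\end{proof}

\section{Classification}

To apply Theorem~\ref{thm:alg} in polynomial growth, we need a free action on the graph itself. Theorem~\ref{thm:known}(iv) provides one only on a quotient. For quadratic growth such an action was found by Seifter and Trofimov~\cite{ST}. We give an argument for the general case. It uses a chain condition in the manner of Hall~\cite{Hall} and Kitchens and Schmidt~\cite{KS}, and an idea from Willis's theory of the nub~\cite{Willis}.

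In the next two lemmas, $G$ is a topological group with a profinite open normal subgroup $W$, and $V$ is an open normal subgroup of $W$. We write $V_G$ for the intersection of the $G$-conjugates of $V$.

\begin{Lemma}\label{lem:dcc}
If $G/W$ is polycyclic, then the closed normal subgroups of $G$ between $V_G$ and $W$ satisfy the descending chain condition.
\end{Lemma}
\begin{proof}
We use induction along a cyclic series; the case $G=W$ is clear. Let $G=G'\langle t\rangle$, where $G'\geq W$ is normal and the statement holds for $G'$. Put $M_j=(V_{G'})^{t^j}$. For a subgroup $A$ as in the statement, let
\[ A^{(n)}=(A\cap M_1\cap\dots\cap M_n)M_0. \]
Given a descending chain $(A_i)$, the groups $A_i^{(n)}$ decrease in both indices. By the induction hypothesis one of them is least, and each of the finitely many chains with smaller $n$ stabilises. So from some $i$ on, $A_i^{(n)}$ is independent of $i$ for all $n$.

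Suppose now that $B\leq A$ and $B^{(n)}=A^{(n)}$ for all $n$. Conjugate these equations by powers of $t$. They allow us to correct an element of $A$ by elements of $B$ successively modulo $M_k,M_{k-1},\dots,M_{-k}$, without disturbing the earlier corrections. Thus $A\subseteq B(M_{-k}\cap\dots\cap M_k)$ for every $k$. By compactness, $A\subseteq BV_G=B$.
\end{proof}

\begin{Lemma}\label{lem:lattice}
If $G/W$ is finitely generated and virtually nilpotent, and $V_G=1$, then there is a subgroup $\Lambda$ such that $\Lambda\cap W=1$ and $\Lambda W$ has finite index.
\end{Lemma}
\begin{proof}
We use induction on the Hirsch length of $G/W$. Passing to finite index, and intersecting finitely many conjugates of $V$, we may assume that $G/W$ is torsion-free nilpotent. If it is trivial, take $\Lambda=1$. Otherwise let $z\in G$ have a non-trivial central image.

Let $\mathcal O$ be the family of open normal subgroups of $W$ that are normalised by a positive power of $z$. It is closed under finite intersections. By Lemma~\ref{lem:dcc}, choose $O\in\mathcal O$ with $Y=O_G$ minimal. Then $Y$ lies in every member of $\mathcal O$.

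A power of $z$ that normalises $O$ normalises all conjugates of $O$, since $z$ is central modulo $W$. These conjugates have the same index $k$ in $W$. So some positive power $z'$ of $z$ centralises $W/Y$, a group of exponent dividing $k$. Every conjugate of $z'$ lies in $z'W$. Hence $t=(z')^k$ is central modulo $Y$.

We claim that $tY$ lies in the $W$-conjugacy class $C$ of $t$. Let $U$ be any open normal subgroup of $W$. The set $CU\subseteq tW$ is invariant under conjugation by $W$. For $x\in tW$, the conjugates of $x$ by $t^{\pm1}$ are $W$-conjugate to $x$. So $CU$ is also invariant under conjugation by $t$. It is therefore a union of cosets of the group generated by all $U^{t^j}$. That group belongs to $\mathcal O$, so $tY\subseteq CU$. The claim follows because $C$ is compact.

Thus every $G$-conjugate of $t$ is a $W$-conjugate, and the centraliser $Z$ of $t$ satisfies $ZW=G$. Apply the induction hypothesis to $Z/\langle t\rangle$, with the images of $Z\cap W$ and $Z\cap V$. The preimage in $Z$ of the resulting subgroup is the required $\Lambda$.
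\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Delta$ from Theorem~\ref{thm:endos}. In the first two cases, Theorem~\ref{thm:known}(i) and (iii) apply. In the third, let $(X,G)$ be the space of $\Delta$, and take $W$ from Theorem~\ref{thm:known}(iv). The group $G/W$ is tame, because all its subgroups are finitely generated.

Let $V$ be the pointwise stabiliser in $W$ of the finite set $Wo$. Then $V_G=1$, so Lemma~\ref{lem:lattice} gives a subgroup $\Lambda$, which we may take finitely generated, torsion-free and nilpotent. It has finitely many orbits on $X$. It meets compact subgroups in finite groups, so it acts freely. Being linear over $\Z$, it has word problem in P.

By locality, a satisfiable instance with $n$ variables has a solution in which each value is within distance $rn$ of the point $o$ of its copy. So $\Csp(\Delta)$ is in NP. If there is a local Siggers polymorphism, it is in P by Theorem~\ref{thm:alg}. Otherwise it is NP-hard, by Lemma~\ref{lem:hard} and Theorem~\ref{thm:endos}.
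\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
For finite $G$, use Theorem~\ref{thm:known}(i). Otherwise let $G$ act on its Cayley graph, and take $W=1$, $\Lambda=G$ and $\Delta=\Gamma^*$. All orbit relations are pp-definable from the successor relations. By Lemma~\ref{lem:hard} and Theorem~\ref{thm:alg}, $\Csp(\Gamma)$ is NP-hard or reduces to the word problem. Conversely, a word is trivial exactly when the cycle that spells it is a satisfiable instance. If the word problem is in P, membership in NP follows as above.
\end{proof}

The last proof encodes a problem in the centre of a group, following a device of Hall~\cite{Hall}.

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $F$ be the free group on $a,b$. Let $G_0$ be the group of matrices
\[
\begin{pmatrix}1&\alpha&\gamma\\0&g&\beta\\0&0&1\end{pmatrix},\qquad g\in F,\quad\alpha,\beta,\gamma\in\mathbb F_2[F].
\]
Put $d_g=\mathrm{diag}(1,g,1)$, $u=I+E_{12}$, $v=I+E_{23}$ and $c_\gamma=I+\gamma E_{13}$. The $c_\gamma$ are central, and conjugating $u$ by $d_gvd_g^{-1}$ gives $uc_g$. The group is generated by $d_a,d_b,u,v$, and words can be evaluated in polynomial time. The matrices with $g=1$ and $\beta=0$ form a normal subgroup $A$, which is a vector space over $\mathbb F_2$.

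Let $y$ assign to each positive word $x$ in $a,b$ a bit vector whose length is a fixed polynomial in $|x|$. Put $w(x,i)=a^ibx$ and $z_x=\sum_iy(x)_i\,w(x,i)$. The $z_x$ have disjoint supports. Let $G$ be the quotient of $G_0$ by all $c_{z_x}$, and let $\Gamma$ be $\Cay(G)$ together with the relation $E=\{(g,g),(g,gu)\mid g\in G\}$. We claim that $\Csp(\Gamma)$ is polynomial-time Turing equivalent to
\[ L_y=\{(x,j)\mid y(x)_j=1\}. \]

First, $y(x)_j=1$ if and only if, in $G$, the element $c_{w(x,j)}$ lies in the subgroup generated by $u$ and the $uc_{w(x,i)}$ for the positions $i\neq j$. This subgroup is a product of conjugates of $\{1,u\}$. So membership is expressed by a cycle of constraints of polynomial length.

Conversely, given a connected instance, introduce one unknown bit for each $E$-constraint and set one variable to $1$. Along a spanning tree, every variable becomes $\mu g$, where $g\in G_0$ is known and $\mu\in A$ is linear in the bits. Each remaining constraint either fails modulo $A$ or is a linear equation modulo the $c_{z_x}$. Only polynomially many $z_x$ are relevant, and the oracle supplies them. This proves the claim.

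Take $L\in\mathrm{NP}\setminus\mathrm P$, and let $y(x)$ be the single bit that indicates whether $x\in L$. If $L\in\mathrm{UP}\setminus\mathrm P$, let $y(x)$ instead be $1$ followed by the witness for $x$, or the zero vector if there is none. In both cases $L_y\in\mathrm{NP}\setminus\mathrm P$.

Encode pairs $(x,j)$ so that their length is a strictly increasing function of $|x|$. Ladner's construction~\cite{Ladner} gives a set of lengths, decidable in time polynomial in the length, such that the restriction of $L_y$ to these lengths is not in P and $L_y$ does not Turing reduce to it. Replace $y$ by zero on all other lengths. By the claim, $\Csp(\Gamma)$ is now neither in P nor NP-hard.

It is in NP: guess the bits, and certify the non-zero vectors $y(x)$ that are used. In the UP case, one can check in polynomial time whether a given non-zero vector equals $y(x)$. As the supports are disjoint, this puts the word problem of $G$ in P.

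Finally, $G'=G*\Z$ then has word problem in P. It is tame, because it has no non-trivial amenable normal subgroup. The definitions of the relations of $\Gamma$ yield on $G'$ a disjoint union of copies of $\Gamma$, which has the same CSP.
\end{proof}

\section{Concluding Remarks}

For expansions of $(\Z;\suc)$, the group $N$ is $0$ or $d\Z$. These two possibilities correspond to the Horn case of~\cite{BMM1} and to the modular max and min operations of~\cite{BDMMP}. In general the two cases persist, but each can be combined with a finite-domain problem on the orbits of the compact group $T$.

By Theorem~\ref{thm:no}, neither tameness nor the presence of the successor relations can simply be omitted from Theorem~\ref{thm:groups}, unless $\mathrm P=\mathrm{UP}$. We do not know whether $\mathrm P\neq\mathrm{NP}$ suffices for this conclusion.

Two further cases remain open here: base structures with several orbits, and templates over free groups that do not contain the successor relations. In the latter case a retract can be a tree with a fixed end, whose automorphism group has no compact open normal subgroup.

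\end{document}
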